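\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\mpp}{\mathfrak{p}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\tU}{\mathcal{U}}

\begin{document}

\title[Longitudinally symmetric connections]{Longitudinally symmetric connections over locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connection over a complete locally symmetric space of finite volume is parallel as soon as it is radially symmetric along the minimizing geodesics from one point. We also determine which simply connected symmetric spaces have this property, and we prove a pinching theorem over spheres whose constant is independent of the bundle.
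\end{abstract}
\maketitle

\section{Introduction}
Let $E$ be a Euclidean vector bundle of rank $k$ over a complete connected Riemannian manifold $B$, and let $\nabla$ be a smooth metric connection in $E$ with curvature $R^\nabla$. One calls $\nabla$ \emph{parallel} if $DR^\nabla=0$, and \emph{radially symmetric} if $(D_XR^\nabla)(X,Y)=0$ for all tangent vectors $X,Y$. We study a weaker condition, which tests only one direction at each point. Fix $p_0\in B$, let $\tU$ be the complement of $p_0$ and its cut locus, and let $\ha$ be the gradient of the distance from $p_0$. We call $\nabla$ \emph{longitudinally symmetric} about $p_0$ if
\begin{equation}\label{E:hyp}
(D_{\ha}R^\nabla)(\ha,\cdot)=0\quad\text{on }\tU.
\end{equation}

Strake and Walschap~\cite{SW} used radial symmetry to construct connection metrics of nonnegative curvature. Guijarro, Sadun and Walschap~\cite{GSW} showed that over a simply connected symmetric space $G/K$ with at most one flat direction, written with $G$ simply connected, every parallel connection is the canonical connection of an associated bundle $G\times_\rho\R^k$.

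Radially symmetric connections were shown to be parallel for $k=2$ in~\cite{STT}, and over round spheres by Tapp~\cite{Tapp}. They are in fact parallel over every base, by the Bianchi identity (Lemma~\ref{L:bianchi}). That observation does not apply to~\eqref{E:hyp}, and the substance of Tapp's theorem is that over a round sphere~\eqref{E:hyp} already makes $\nabla$ parallel. As far as we know, no other base has been treated. We prove:

\begin{theorem}[Main Theorem]\label{T:main}
Let $B$ be a complete locally symmetric space of finite volume. Every connection over $B$ that is longitudinally symmetric about some point is parallel.
\end{theorem}

This covers all compact symmetric spaces, of any rank, as well as all compact space forms. When $B$ is compact and simply connected, it follows from~\cite{GSW} that the longitudinally symmetric connections are exactly the canonical connections of associated bundles. The proof also applies to real analytic manifolds of nonpositive curvature and finite volume (Theorem~\ref{T:general}).

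Neither hypothesis on $B$ can be dropped. For $n\geq3$ the conclusion fails for \emph{every} rotationally symmetric metric on $S^n$ that is not round (Proposition~\ref{P:warp}). Without the volume hypothesis, the answer for simply connected spaces is as follows.

\begin{theorem}\label{T:sc}
Let $B=M\times N$ be a simply connected symmetric space, with $M$ of compact type and $N$ of nonpositive curvature (either may be a point). All longitudinally symmetric connections over $B$ are parallel if and only if $\dim N\leq2$.
\end{theorem}

The applications to nonnegative curvature involve bounds on $(D_XR^\nabla)(X,Y)$ rather than its vanishing, and~\cite{Tapp} proposes the study of such bounds. Over spheres we obtain a result of this kind. It requires no bound on $k$ or on $R^\nabla$. Here $\|\cdot\|$ is the operator norm.

\begin{theorem}\label{T:pinch}
Let $B$ be the unit sphere $S^n$, $n\geq2$. If
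$$\|(D_{\ha}R^\nabla)(\ha,X)\|\leq\frac{|X|}{36\pi^2n^2}$$
for all $X$ tangent to $\tU$, then $E$ is isomorphic to an associated bundle $Spin(n+1)\times_\rho\R^k$ for some representation $\rho$ of $Spin(n)$. In particular, $E$ admits a parallel connection.
\end{theorem}

Section 2 expresses a longitudinally symmetric connection in terms of its curvature $\Phi$ at $p_0$, and Section 3 contains examples. In Section 4 we derive equations for $\Phi$ from the smoothness of $\nabla$ at the nearest conjugate points. These two steps extend the method of~\cite{Tapp}. In Section 5 we solve the equations and prove Theorem~\ref{T:sc}. In Section 6 we prove the main theorem by continuing~\eqref{E:hyp} analytically past the cut locus and applying recurrence of the geodesic flow. Theorem~\ref{T:pinch} is proved in Section 7.

\section{Set Up}
We first record a version of the familiar fact that closed Killing forms are parallel.

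\begin{lem}\label{L:bianchi}
A radially symmetric connection over any base is parallel.
\end{lem}
\begin{proof}
The tensor $(D_XR^\nabla)(Y,W)$ is skew in $Y,W$, and by polarization it is skew in $X,Y$. It is therefore one third of its cyclic sum, which vanishes by the Bianchi identity.
\end{proof}

Write $\exp=\exp_{p_0}$ and identify $E_{p_0}$ with $\R^k$. For $v\in T_{p_0}B$, let $\tau_v$ and $P_v$ denote parallel transport in $TB$ and in $E$ along $t\mapsto\exp(tv)$, $t\in[0,1]$. Let $\mD$ be the set of $v$ for which this geodesic is minimizing. The set $\mD$ is the closure of its interior, which $\exp$ maps diffeomorphically onto the dense set $\tU\cup\{p_0\}$.

The maps $P_v$ trivialize $\exp^*E$. In this trivialization $\exp^*\nabla=d+\omega$, with curvature
$$\Omega(X,Y)=X\omega(Y)-Y\omega(X)-\omega([X,Y])+[\omega(X),\omega(Y)].$$
Since $\omega_v(v)=0$, we have
\begin{equation}\label{E:radial}
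\frac{d}{dt}\omega_{tv}(tw)=\Omega_{tv}(v,tw)=P_{tv}^{-1}R^\nabla\big(\tau_{tv}v,\,d\exp_{tv}(tw)\big)P_{tv}.
\end{equation}
For any $so(k)$-valued two-form $\Phi$ on the vector space $T_{p_0}B$, define
$$\omega^\Phi_v(w)=\Phi(v,L_vw),\qquad L_vw=\int_0^1\tau_{tv}^{-1}d\exp_{tv}(tw)\,dt,$$
and let $\Omega^\Phi$ be the curvature of $d+\omega^\Phi$. Note that $L_0=\frac12\mathrm{Id}$ and $L_vv=\frac12v$. On a Riemannian product, $L$ acts factor by factor.

\begin{lem}\label{L:gauge}
Let $\Phi=R^\nabla_{p_0}$. Then $\nabla$ is longitudinally symmetric about $p_0$ if and only if $\omega=\omega^\Phi$ on $\mD$. In this case $\omega$ and $\omega^\Phi$ agree to infinite order at each $v\in\mD$, and for all such $v$ and all $w$,
\begin{gather}
R^\nabla(\tau_vv,\tau_vw)=P_v\Phi(v,w)P_v^{-1},\label{E:transport}\\
\Omega^\Phi_v(x,w)=0\quad\text{whenever }d\exp_v(x)=0.\label{E:kernel}
\end{gather}
\end{lem}
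\begin{proof}
Condition~\eqref{E:hyp} says that $P_{tv}^{-1}R^\nabla(\tau_{tv}v,\tau_{tv}w)P_{tv}$ is independent of $t$ while $tv\in\mD$. This is equivalent to~\eqref{E:transport}. Substituting in~\eqref{E:radial} and integrating gives $\omega=\omega^\Phi$ on $\mD$. Conversely,
$$\frac d{dt}\omega^\Phi_{tv}(tw)=\Phi\big(v,\tau_{tv}^{-1}d\exp_{tv}(tw)\big),$$
so $\omega=\omega^\Phi$ implies~\eqref{E:transport} on the interior of $\mD$, where $d\exp$ is invertible. The derivatives of $\omega$ and $\omega^\Phi$ agree on $\mD$ by continuity. Finally,~\eqref{E:kernel} holds because $\Omega$ is pulled back by $\exp$.
\end{proof}

For the rest of this section, $M=G/K$ is a simply connected irreducible symmetric space of compact type, and $G$ is the identity component of its isometry group. We use the following facts from~\cite{Hel}. Write $\mg=\mk\oplus\mpp$, and extend the metric on $\mpp=T_{p_0}M$ to an invariant inner product on $\mg$. For $Y\in\mk$ and $w\in\mpp$, abbreviate $[Y,w]$ to $Yw$. The curvature of $M$ is $\overline R(x,y)w=-[x,y]w$. The algebra $\mk=[\mpp,\mpp]$ consists of all skew endomorphisms of $\mpp$ that annihilate $\overline R$. The map $\tau_v$ is the differential of $e^v\in G$. Solving the Jacobi equation gives
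\begin{equation}\label{E:L}
L_v=f(-\ad_v^2),\qquad\text{where } f(s^2)=\frac{1-\cos s}{s^2}.
\end{equation}

The roots $\beta$ of a maximal abelian subspace $\ma\subset\mpp$ are defined so that the nonzero weights of $\ma$ on $\mg\otimes\mathbb C$ are the $i\beta$. Scale the metric so that the longest roots have length $1$. Then no geodesic has a conjugate point before distance $\pi$. By Crittenden's theorem~\cite{Cr}, the cut locus of a point in a simply connected compact symmetric space is its first conjugate locus. Hence $\mD$ contains the closed ball of radius $\pi$.

Call $u\in\mpp$ \emph{long} if, for some $\ma$ containing $u$, the functional $\delta=\lb u,\cdot\rb$ is a root of length $1$. Every root $\beta\neq\pm\delta$ then has $\beta(u)\in\{0,\pm\frac12\}$. Thus we have orthogonal decompositions
$$\mpp=\R u\oplus\mpp_0\oplus\mpp_{1/2}\oplus\mpp_1,\qquad \mk=\mk_0\oplus\mk_{1/2}\oplus\mk_1,$$
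where $\ad_u^2=-\lambda^2$ on the summands with subscript $\lambda$. The space $\R u\oplus\mpp_1$ is tangent to one of Helgason's totally geodesic spheres~\cite{Hel2}. An \emph{adapted pair} $(u,u')$ consists of a long vector $u$ and a unit vector $u'\in\mpp_1$. The set of adapted pairs is $K$-invariant.

\begin{lem}\label{L:pair}
Let $(u,u')$ be an adapted pair, and set $Z=[u,u']$.
\begin{enumerate}
\item $Zu=u'$, and $Zw=-\lb w,u'\rb u$ for $w\in\mpp_1$. In particular $u,u',Z$ span a copy of $su(2)$.
\item $\mpp_0$ commutes with $u$, $u'$ and $Z$.
\item $I=2Z$ is a complex structure on $\mpp_{1/2}$. For $Y\in\mk_{1/2}$ and $w\in\mpp_{1/2}$ we have $Yu'=I(Yu)$ and $[u',Iw]=[u,w]$.
\item The $K$-orbit of $Z$ spans $\mk$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $H\in\ma$ we have $\ad_H=\delta(H)\ad_u$ on $\mk_1\oplus\mpp_1$, so $ZH=\delta(H)u'$. If $w\in\mpp_1$, then $Zw\in\ma$ because $2\delta$ is not a root, and $\lb Zw,H\rb=-\delta(H)\lb w,u'\rb$.

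(2) Given $w\in\mpp_0$, take a maximal abelian subspace containing $u$ and $w$. Its roots have length at most $1$, so a root with value $1$ at $u$ must be $\lb u,\cdot\rb$. This root vanishes at $w$, so $[w,\mpp_1]=0$.

(3) As an $su(2)$-module, $\mg\otimes\mathbb C$ has summands of dimension at most three. The two-dimensional ones make up the complexification of $\mk_{1/2}\oplus\mpp_{1/2}$. On this space $\ad_u,\ad_{u'},\ad_Z$ therefore anticommute and square to $-\frac14$, and $\ad_{u'}=2\ad_Z\ad_u$. The claims follow.

(4) The noncompact dual $\mk\oplus i\mpp$ is a simple Lie algebra, and $U=Z-iu'$ is a root vector of $i\ma$ for $\delta$. Order the roots so that $\delta$ is dominant. Then $\delta+\beta$ is not a root for any positive $\beta$. So the solvable factor of the Iwasawa decomposition preserves $\R U$. Hence the span of the $K$-orbit of $U$ is invariant under the whole adjoint group, and equals $\mk\oplus i\mpp$. Now project to $\mk$.
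\end{proof}

\section{Examples}
We begin with the parallel examples.

\begin{lem}\label{L:canonical}
If $\rho:\mk\to so(k)$ is a Lie algebra homomorphism and $\Phi(x,y)=-\rho([x,y])$, then $d+\omega^\Phi$ defines a parallel connection over $\tU\cup\{p_0\}\subset M$.
\end{lem}
\begin{proof}
Let $\vartheta=\vartheta^\mk+\vartheta^\mpp$ be the pullback of the Maurer--Cartan form by $v\mapsto e^v$. The formula $\vartheta_v=(1-e^{-\ad_v})/\ad_v$ gives $\vartheta^\mk_v(w)=-[v,L_vw]$, so $\omega^\Phi=\rho\circ\vartheta^\mk$. In the coframe $\vartheta^\mpp$, the Levi-Civita connection form is $\vartheta^\mk$. By the Maurer--Cartan equation, the curvature of $\omega^\Phi$ in this coframe is the constant $\Phi$. Since $\Phi$ is $\mk$-equivariant, it is parallel.
\end{proof}

The next two propositions show the limits of the main theorem.

\begin{prop}\label{P:noncompact}
Let $N$ be complete and simply connected, with nonpositive curvature and $\dim N\geq3$. Over any product $M\times N$ there is a longitudinally symmetric connection of rank $3$ that is not parallel.
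\end{prop}
\begin{proof}
Over $N$ the map $\exp$ is a diffeomorphism, so by Lemma~\ref{L:gauge} every $d+\omega^{t\Phi}$ is longitudinally symmetric. If it is parallel, the Ricci identity gives
$$t^2[\Phi(x,y),\Phi(z,w)]=t\Phi(\overline R(x,y)z,w)+t\Phi(z,\overline R(x,y)w).$$
Choose an $so(3)$-valued $\Phi$ whose values do not all commute. Then this identity holds for at most one $t\neq0$. Take any other $t\neq 0$ and pull the connection back to $M\times N$.
\end{proof}

\begin{prop}\label{P:warp}
Let $n\geq3$. Non-parallel longitudinally symmetric connections exist over
\begin{enumerate}
\item every smooth rotationally symmetric metric on $S^n$ that is not round, with $p_0$ a pole;
\item some smooth negatively curved metric on every closed hyperbolic $n$-manifold.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\sn$ denote $\sin$ or $\sinh$, and consider the metrics
$$g=dr^2+\varphi(r)^2g_{S^{n-1}},\qquad g_0=ds^2+\sn(s)^2g_{S^{n-1}}.$$
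Let $\psi(r,a)=(s(r),a)$, where $\sn(s)s'=c\varphi$ for a constant $c>0$. Let $\nabla$ be the pullback by $\psi$ of the Levi-Civita connection of $g_0$, whose curvature we call $R^0$. For $X,Y$ tangent to $S^{n-1}$,
$$R^\nabla\Big(\partial_r,\frac X\varphi\Big)=c\,R^0\Big(\partial_s,\frac X{\sn s}\Big),\qquad
R^\nabla\Big(\frac X\varphi,\frac Y\varphi\Big)=\frac{c^2}{s'^2}\,R^0\Big(\frac X{\sn s},\frac Y{\sn s}\Big).$$
All the arguments here are parallel along radial geodesics for the respective metrics. So $\nabla$ is longitudinally symmetric. It can be parallel only if $s'$ is constant, in which case $g$ has constant curvature.

For (1), let $r\in[0,\ell]$, put $c=2/\int_0^\ell\varphi$, and define $s$ by $1-\cos s=c\int_0^r\varphi$. Near $r=0$ the right side is $r^2$ times a positive smooth even function. Hence $s$ is smooth and odd, and $\psi$ is smooth at $p_0$. The other pole is handled in the same way.

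For (2), work in an embedded ball of radius $r_0$ about $p_0$. Choose $s\neq\mathrm{id}$ that is $C^3$-close to the identity and equal to it near $0$ and $r_0$. Set $\varphi=\sinh(s)s'$, and extend $g$ by $g_0$ and $\psi$ by the identity.
\end{proof}

\section{Curvature formulas}
In this section $B=M\times B'$, where $M=G/K$ is as in Section 2 and $B'$ is any complete manifold, possibly a point. We assume that $\nabla$ is longitudinally symmetric about $p_0$, and we set $\Phi=R^\nabla_{p_0}$. Write $T_{p_0}B=\mpp\oplus\mpp'$, with $\mk$ acting by zero on $\mpp'$. Our normalization of $M$ is harmless, since rescaling a factor changes neither the Levi-Civita connection nor $\mD$.

Fix an adapted pair $(u,u')$, and put
$$Z=[u,u'],\qquad A=\Phi(u,u'),\qquad \Pi=\operatorname{span}\{u,u'\},\qquad u_\theta=e^{\theta Z}u.$$
Each $(u_\theta,Zu_\theta)$ is an adapted pair with the same $Z$, $A$, $\mpp_0$ and $\mpp_{1/2}$. Conjugation by $e^{\pi u}$ sends $Z$ to $-Z$, so in $G$ we have
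\begin{equation}\label{E:bigon}
e^{\pi u_\theta}=e^{\theta Z}e^{\pi u}e^{-\theta Z}=e^{\pi u}e^{-2\theta Z}.
\end{equation}
Thus $\exp$ collapses the circle $\{\pi u_\theta\}\subset\mD$ to a single point $q$. By~\eqref{E:L}, the operator $L_{\pi u}$ equals $2/\pi^2$ on $\mpp_1$ and $4/\pi^2$ on $\mpp_{1/2}$.

For $x\in\Pi$ and $w\in T_{p_0}B$, define
$$h_{x,w}(\theta)=e^{2\theta A}\,\Phi(e^{\theta Z}x,e^{2\theta Z}w)\,e^{-2\theta A}.$$
Our first restriction on $\Phi$ comes from the linearity of $R^\nabla_q$.

\begin{lem}\label{L:harmonic}
For every $w$, we have $h_{u,w}''=-h_{u,w}$.
\end{lem}
\begin{proof}
Let $\tau_\theta$ and $P_\theta$ denote $\tau_v$ and $P_v$ for $v=\pi u_\theta$. By~\eqref{E:bigon}, $\tau_\theta=\tau_0e^{-2\theta Z}$. Along the collapsed circle, covariant differentiation is ordinary differentiation in $E_q$. Hence
$$P_\theta^{-1}P_\theta'=\omega_{\pi u_\theta}(\pi Zu_\theta)=2A,\qquad\text{so}\qquad P_\theta=P_0e^{2\theta A}.$$
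Equation~\eqref{E:transport} now gives $h_{u,w}(\theta)=P_0^{-1}R^\nabla_q(\tau_0u_{-\theta},\tau_0w)P_0$, which is a linear combination of $\cos\theta$ and $\sin\theta$.
\end{proof}

The second restriction comes from~\eqref{E:kernel}.

\begin{lem}\label{L:three}
The following hold, with $x\in\Pi$ arbitrary:
\begin{align}
[A,\Phi(x,w)]&=-\Big(\frac12+\frac2{\pi^2}\Big)\Phi(Zx,w)&&\text{if }w\in\mpp_0\text{ or }w\in\mpp',\label{E:0}\\
[A,\Phi(x,w)]&=-\frac34\Phi(Zx,w)-\frac14\Phi(x,Iw)&&\text{if }w\in\mpp_{1/2},\label{E:half}\\
[A,\Phi(u,w)]&=-\Phi(u',w)&&\text{if }w\in\mpp_1,\ w\perp u'.\label{E:1}
\end{align}
\end{lem}
\begin{proof}
It suffices to treat $x=u$, since we may rotate the adapted pair. By~\eqref{E:kernel}, $\Omega^\Phi_{\pi u}(u',\cdot)=0$.

Let $w\in\mpp_0$ or $w\in\mpp'$. By Lemma~\ref{L:pair}(2) or the product structure,
$$\omega^\Phi_{y+sw}(w)=\tfrac12\Phi(y,w)\ \text{ for }y\in\Pi,\qquad \omega^\Phi_{\pi u+sw}(u')=\tfrac2{\pi^2}\Phi(\pi u+sw,u').$$
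Treating $u'$ and $w$ as constant fields, we obtain
$$0=\Omega^\Phi_{\pi u}(u',w)=\tfrac12\Phi(u',w)-\tfrac2{\pi^2}\Phi(w,u')+[A,\Phi(u,w)],$$
which is~\eqref{E:0}.

For the other two equations we work on $\mpp$. For $Y\in\mk$, set
$$\tilde Y(v)=Yv,\qquad \mF^\Phi(Y)=\omega^\Phi(\tilde Y),\qquad (Y\Phi)(x,y)=\Phi(Yx,y)+\Phi(x,Yy).$$
The $K$-equivariance of $L$ gives $\tilde Z\mF^\Phi(Y)=\mF^{Z\Phi}(Y)-\mF^\Phi([Z,Y])$, and likewise with $Y$ and $Z$ exchanged. Also $[\tilde Z,\tilde Y]=-\widetilde{[Z,Y]}$. Therefore
\begin{equation}\label{E:curv}
\Omega^\Phi(\tilde Z,\tilde Y)=\mF^{Z\Phi}(Y)-\mF^{Y\Phi}(Z)-\mF^\Phi([Z,Y])+[\mF^\Phi(Z),\mF^\Phi(Y)].
\end{equation}
At $\pi u$ the left side vanishes. At that point, for any two-form $\Psi$, the value $\mF^\Psi(Y)$ is $4\Psi(u,Yu)$ if $Yu\in\mpp_{1/2}$, and $2\Psi(u,Yu)$ if $Yu\in\mpp_1$.

Given $w\in\mpp_{1/2}$, choose $Y\in\mk_{1/2}$ with $Yu=w$. By Lemma~\ref{L:pair}(3), $Yu'=Iw$ and $[Z,Y]u=-\frac12Iw$. So~\eqref{E:curv} reads
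\begin{align*}
0={}&\big(4\Phi(u',w)+2\Phi(u,Iw)\big)-\big(2\Phi(w,u')+2\Phi(u,Iw)\big)\\
&+2\Phi(u,Iw)+8[A,\Phi(u,w)],
\end{align*}
which is~\eqref{E:half}.

Given $w\in\mpp_1$ orthogonal to $u'$, take $Y=[u,w]$. By Lemma~\ref{L:pair}(1), $Yu=w$ and $Zw=Yu'=[Z,Y]u=0$. So~\eqref{E:curv} reads $0=2\Phi(u',w)-2\Phi(w,u')+4[A,\Phi(u,w)]$, which is~\eqref{E:1}.
\end{proof}

Comparing the two restrictions yields the following.

\begin{prop}\label{P:eqs}
For every adapted pair:
\begin{enumerate}
\item[(a)] $\Phi(u,w)=0$ for $w\in\mpp_0\oplus\mpp'$;
\item[(b)] $\Phi(u',Iw)=\Phi(u,w)$ for $w\in\mpp_{1/2}$;
\item[(c)] $[A,\Phi(u,w)]+\Phi(Zu,w)+\Phi(u,Zw)=0$ for $w\in\mpp$.
\end{enumerate}
\end{prop}
\begin{proof}
If $w\in\mpp_0\oplus\mpp'$, then $Zw=0$, and~\eqref{E:0} gives $h'_{x,w}=-\frac4{\pi^2}h_{Zx,w}$. Hence $h''_{u,w}=-\frac{16}{\pi^4}h_{u,w}$. Lemma~\ref{L:harmonic} forces $h_{u,w}=0$, which proves (a).

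If $w\in\mpp_{1/2}$, then~\eqref{E:half} gives $h'_{x,w}=\frac12(h_{x,Iw}-h_{Zx,w})$. Hence $h''_{u,w}=-\frac12(h_{u,w}+h_{u',Iw})$. Lemma~\ref{L:harmonic} at $\theta=0$ gives (b).

Statement (c) is trivial for $w\in\Pi$. For $w\in\mpp_0$ it follows from (a) for $u$ and $u'$. For $w\in\mpp_1$ orthogonal to $u'$ it is~\eqref{E:1}. For $w\in\mpp_{1/2}$, (b) gives $\Phi(u',w)=-\Phi(u,Iw)$. By~\eqref{E:half}, the three terms of (c) are then $\frac12$, $-1$ and $\frac12$ times $\Phi(u,Iw)$.
\end{proof}

\section{Longitudinally symmetric connections}
We keep the assumptions of Section 4. We will show that $\Phi|_\mpp$ factors through the bracket, and then that the resulting map is a homomorphism. The same two steps appear in~\cite{GSW}, where they are deduced from $DR^\nabla=0$.

We need Simons' holonomy theorem~\cite{Sim}. It states: \emph{if a compact connected subgroup of $SO(V)$ acts irreducibly and is not transitive on the unit sphere, then it fixes every algebraic curvature tensor on $V$ with values in its Lie algebra.}

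\begin{lem}\label{L:factor}
There is a linear map $\rho:\mk\to so(k)$ with $\Phi(x,y)=-\rho([x,y])$ for all $x,y\in\mpp$.
\end{lem}
\begin{proof}
For a linear functional $\ell$ on $so(k)$, define $S\in so(\mpp)$ by $\lb Sx,y\rb=\ell\Phi(x,y)$. It suffices to prove $S\in\mk$, since then $\ell\Phi(x,y)=\lb S,[x,y]\rb$. So we must show $S\cdot\overline R=0$.

Suppose that $M$ has rank at least $2$. The $K$-orbit of a long vector $u$ has normal space $\R u\oplus\mpp_0$ at $u$, so it is not the whole unit sphere. By Proposition~\ref{P:eqs}(a), the field $x\mapsto Sx$ is everywhere tangent to this orbit. Let $K'$ be the identity component of the stabilizer of the orbit in $SO(\mpp)$. Then $K'$ contains $K$ and all $e^{tS}$, and it is irreducible and not transitive on the sphere. By Simons' theorem it fixes $\overline R$.

Suppose that $M$ has rank $1$. Then every unit vector $u$ is long, $\mpp_0=0$, and $\mk u=u^\perp$. Given $u$, choose $Y\in\mk$ such that $S'=S-Y$ kills $u$. For unit $u'\in\mpp_1$ and $w\in\mpp_{1/2}$, Proposition~\ref{P:eqs}(b) and Lemma~\ref{L:pair}(3) give
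$$\lb S'u',Iw\rb=\lb S'u,w\rb=0.$$
So $S'$ preserves $\mpp_1$ and $\mpp_{1/2}$, and it commutes with the Jacobi operator $\overline R(\cdot,u)u$. Thus $(S\cdot\overline R)(\cdot,u)u=(S'\cdot\overline R)(\cdot,u)u=0$. As $u$ was arbitrary, the algebraic curvature tensor $S\cdot\overline R$ vanishes.
\end{proof}

\begin{lem}\label{L:hom}
The map $\rho$ is a Lie algebra homomorphism.
\end{lem}
\begin{proof}
Let $\sigma(X,Y)=[\rho X,\rho Y]-\rho[X,Y]$. Since $A=-\rho(Z)$, Proposition~\ref{P:eqs}(c) says that $\sigma(Z,[u,\mpp])=0$. For the pair $(u',-u)$ it says that $\sigma(Z,[u',\mpp])=0$. The identity $[Z,X]=[u,[u',X]]-[u',[u,X]]$ then gives $\sigma(Z,[Z,X])=0$ for all $X\in\mk$.

Fix a functional $\ell$ on $so(k)$, and define a skew endomorphism $C$ of $\mk$ by $\lb CX,Y\rb=\ell\sigma(X,Y)$. We have shown that $[CZ,Z]=0$, and this holds along the whole $K$-orbit of $Z$. The tangent space of this orbit is $\mt=[\mk,Z]=(\ker\ad_Z)^\perp$. Differentiating gives
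$$[Z,CU]=[CZ,U]\qquad\text{for }U\in\mt.$$
So the compression of $C$ to $\mt$ equals $\ad_Z^{-1}\ad_{CZ}$. This is a product of commuting skew operators, so it is symmetric. It is also skew, so it vanishes. Thus $CZ$ commutes with $\mt$.

The subalgebra generated by $\mt$ is an ideal, because $\ker\ad_Z$ normalizes $\mt$. By Lemma~\ref{L:pair}(4), $Z$ has a nonzero component in each simple ideal of $\mk$, so this ideal is $[\mk,\mk]$. Hence $CZ$ is central. The orbit of $Z$ spans $\mk$, so $C$ maps all of $\mk$ into the center. For the same reason the center has dimension at most one. A skew operator of rank at most one is zero, so $C=0$.
\end{proof}

\begin{lem}\label{L:commute}
We have $\Phi(\mpp,\mpp')=0$, and $\Phi(\mpp,\mpp)$ commutes with $\Phi(\mpp',\mpp')$.
\end{lem}
\begin{proof}
The long vectors span $\mpp$ by irreducibility, so the first claim follows from Proposition~\ref{P:eqs}(a). Thus $\omega^\Phi$ is a sum of forms pulled back from $\mpp$ and from $\mpp'$. For $\xi,\eta\in\mpp'$ and small $t$, the vector $\pi u+t\xi$ lies in $\mD$, and $d\exp$ kills $u'$ there. By~\eqref{E:kernel},
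$$0=\Omega^\Phi_{\pi u+t\xi}(u',\eta)=\tfrac{2t}\pi[A,\Phi(\xi,L_{t\xi}\eta)].$$
Divide by $t$ and let $t\to0$ to get $[\rho(Z),\Phi(\xi,\eta)]=0$. Now apply Lemma~\ref{L:pair}(4).
\end{proof}

From now on $M$ may be reducible.

\begin{prop}\label{P:split}
Let $M$ be a simply connected symmetric space of compact type, and let $N$ be complete. If $\nabla$ is longitudinally symmetric over $M\times N$, then
$$(D_XR^\nabla)(Y,W)=(D_{X^N}R^\nabla)(Y^N,W^N)$$
everywhere, where the superscript denotes the component tangent to $N$.
\end{prop}
\begin{proof}
Apply the three lemmas to each irreducible factor $M_i$ of $M$. We find that $\Phi=\sum\Phi_i+\Phi_N$, where the summands are supported on the respective factors and have mutually commuting images. So $\omega^\Phi=\sum\omega^{\Phi_i}+\omega^{\Phi_N}$. Its curvature and the covariant derivative of its curvature are the corresponding sums, with each term computed on its own factor. By Lemma~\ref{L:canonical}, the factors $M_i$ contribute nothing to $DR^\nabla$. This proves the formula on $\tU$, which is dense.
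\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sc}]
Proposition~\ref{P:noncompact} treats $\dim N\geq3$, and Proposition~\ref{P:split} treats $\dim N\leq1$. If $\dim N=2$, it remains to see that $d+\omega^{\Phi_N}$ is parallel over $N$. The form $\omega^{\Phi_N}$ takes values in a line $\R A_0\subset so(k)$, so its curvature is a function times $A_0$ times the area form. By~\eqref{E:transport}, this function is constant.
\end{proof}

\section{Bases of finite volume}
A locally symmetric space is real analytic, and its universal cover splits as in Theorem~\ref{T:sc}. So the main theorem is a special case of the following.

\begin{theorem}\label{T:general}
Let $B$ be a complete real analytic Riemannian manifold of finite volume. Suppose that its universal cover is a product $\tilde B=M\times N$, where $M$ is a symmetric space of compact type and $N$ has nonpositive curvature (either may be a point). Then every longitudinally symmetric connection over $B$ is parallel.
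\end{theorem}

Proposition~\ref{P:warp}(2) shows that analyticity of the metric is needed here. The connection is only assumed smooth, and~\eqref{E:hyp} is only assumed up to the cut locus in $B$. So we must first pass to the cover.

\begin{lem}\label{L:lift}
The pullback of $\nabla$ to $\tilde B$ is longitudinally symmetric about every lift $\tilde p$ of $p_0$.
\end{lem}
\begin{proof}
Let $\Sigma\subset B$ be the image of the critical points of $\exp$ that lie in $\mD$. It is closed, because $\exp|_{\mD}$ is proper. Let $\mathcal W\subset\tilde B$ be the open set obtained by removing the preimage of $\Sigma$ and the cut locus of $\tilde p$.

By Crittenden's theorem and the Cartan--Hadamard theorem, the removed set lies in countably many sets $C\times N$, where $C$ is the conjugate locus of a point of $M$. Each $C$ is covered by countably many smooth images of manifolds of dimension at most $\dim M-2$; see~\cite[Ch.~VII, \S3]{Hel}. Indeed, $C$ is the union of the sets $K\cdot\exp\{H\in\ma:\beta(H)=j\pi\}$ over roots $\beta$ and integers $j\neq0$. The points $\exp H$ for one such hyperplane have a common stabilizer of codimension at most $\dim M-\dim\ma-1$ in $K$. It follows that $\mathcal W$ is dense and connected.

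The field $X=\frac12\operatorname{grad}d(\tilde p,\cdot)^2$ is analytic on $\mathcal W$. Using the Hilbert--Schmidt norm, define the smooth function
$$F=|(D_XR^\nabla)(X,\cdot)|^2\quad\text{on }\mathcal W.$$
It vanishes near $\tilde p\in\mathcal W$. It therefore suffices to show that $F$ is analytic.

Fix $x\in\mathcal W$, and identify a neighborhood of $x$ with its image in $B$. The preimages of $x$ in $\mD$ form a compact set of regular points of $\exp$, so there are finitely many, say $v_1,\dots,v_m$. Let $s_i$ be the local inverse of $\exp$ with $s_i(x)=v_i$. By properness, each $y$ near $x$ satisfies $s_i(y)\in\mD$ for some $i$.

Define $F_i$ by the same formula as $F$, with $d+s_i^*\omega^\Phi$ in place of $\nabla$. Since $\omega^\Phi$ is analytic, so is $F_i$. Near $x$, the form $s_i^*\omega$ represents $\nabla$ in an orthonormal frame. So by Lemma~\ref{L:gauge}, $F$ and $F_i$ agree to infinite order at $y$ whenever $s_i(y)\in\mD$. Taking $y=x$ shows that all the $F_i$ have the same Taylor series at $x$, so they coincide near $x$. Hence $F=F_1$ near $x$.
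\end{proof}

The last step is the standard argument for the duality condition in nonpositive curvature; compare~\cite{Eb}.

\begin{proof}[Proof of Theorem~\ref{T:general}]
Work on $\tilde B$, where Proposition~\ref{P:split} applies by Lemma~\ref{L:lift}. By Poincar\'e recurrence, almost every unit tangent vector of $\tilde B$ projects to a recurrent vector for the geodesic flow of $B$. Let $\xi$ be such a vector, based at $x=(m,y)$. There are times $t_j\to\infty$ and lifts $\tilde p_j=(m_j,y_j)$ of $p_0$ at bounded distance from $\exp_x(t_j\xi)$.

Set $\eta_j=\exp_y^{-1}(y_j)\in T_yN$. In nonpositive curvature $\exp_y^{-1}$ does not increase distances, so $\eta_j/t_j\to\xi^N$.

A minimizing geodesic $[0,1]\to\tilde B$ from $\tilde p_j$ to $x$ has a final velocity whose $N$-component is $-\eta_j$. By Lemma~\ref{L:lift} and continuity, $(D_VR^\nabla)(V,\cdot)=0$ for this final velocity $V$. Proposition~\ref{P:split} then gives $(D_{\eta_j}R^\nabla)(\eta_j,\cdot)=0$ at $x$. Dividing by $t_j^2$ and passing to the limit, we get
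$$(D_\xi R^\nabla)(\xi,\cdot)=(D_{\xi^N}R^\nabla)(\xi^N,\cdot)=0.$$
Such vectors $\xi$ are dense, so $\nabla$ is radially symmetric. By Lemma~\ref{L:bianchi} it is parallel.
\end{proof}

\section{Pinched connections over spheres}
Let $B=S^n$, and assume $\|(D_{\ha}R^\nabla)(\ha,X)\|\leq\epsilon|X|$ with $\epsilon=(36\pi^2n^2)^{-1}$. For a unit vector $a\in T_{p_0}S^n=\R^n$, we now write $P_a:E_{p_0}\to E_{-p_0}$ for parallel transport along the longitude with initial velocity $a$. Fix a unit vector $a_0$. The bundle $E$ is determined by the homotopy class of its clutching map $a\mapsto P_{a_0}^{-1}P_a$.

We use the Clifford algebra of $\R^n$ with $x^2=|x|^2$, in which $Spin(n)$ is the group of even products of unit vectors. Let $\Gamma_a$ be the orthogonal involution of $E_{p_0}\oplus E_{-p_0}$ that acts as $P_a$ on the first summand and as $P_a^{-1}$ on the second.

\begin{lem}\label{L:words}
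If unit vectors satisfy $a_1\cdots a_m=1$, then $\|\Gamma_{a_1}\cdots\Gamma_{a_m}-1\|\leq2\pi^2nm\epsilon$.
\end{lem}
\begin{proof}
Let $u,u'$ be orthonormal, and put $u_\theta=(\cos\theta)u+(\sin\theta)u'$ and $A=R^\nabla_{p_0}(u,u')$. At distance $t$ along a longitude, the two sides of~\eqref{E:transport} for unit vectors differ by at most $\epsilon t$. So~\eqref{E:radial} gives
$$\Big\|P_{u_\theta}^{-1}\frac d{d\theta}P_{u_\theta}-2A\Big\|\leq\int_0^\pi\epsilon t\sin t\,dt=\pi\epsilon.$$
All the operators $P_{u_\theta}$ and $e^{2\theta A}$ are orthogonal. Hence $P_{u_\phi}^{-1}P_{u_{\phi+\theta}}$ is within $\pi^2\epsilon$ of $e^{2\theta A}$ for all $\phi$ and all $|\theta|\leq\pi$.

Suppose that unit vectors satisfy $ab=cd$. Then they lie on one great circle, and the oriented angles from $a$ to $b$ and from $c$ to $d$ agree. So do the angles from $c$ to $a$ and from $d$ to $b$. Therefore both $\|P_a^{-1}P_b-P_c^{-1}P_d\|$ and $\|P_aP_b^{-1}-P_cP_d^{-1}\|=\|P_c^{-1}P_a-P_d^{-1}P_b\|$ are at most $2\pi^2\epsilon$. That is,
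$$\|\Gamma_a\Gamma_b-\Gamma_c\Gamma_d\|\leq2\pi^2\epsilon.$$

Call the replacement of two adjacent letters $ab$ by such a pair $cd$ a \emph{move}. The vector $c$ can be chosen freely in any plane containing $a$ and $b$. Suppose that all the letters lie in $\R^j$, with $j\geq2$. Every plane in $\R^j$ meets $\R^{j-1}$, so $m-1$ moves, made from left to right, put the first $m-1$ letters in $\R^{j-1}$. The last letter is the inverse of their product, so it also lies in $\R^{j-1}$. When $j=2$, we can make the first $m-1$ letters all equal to one vector $c$. Since $m$ is even, the last letter is then $c$ as well. After at most $(n-1)(m-1)$ moves the product has thus become $\Gamma_c^m=1$.
\end{proof}

The lemma produces an approximate representation of $Spin(n)$. Such maps are close to true representations by work of Grove, Karcher and Ruh~\cite{GKR} and Kazhdan~\cite{Ka}. Ours is only measurable, so we include a short averaging argument, of the kind used in~\cite{GH,DOT}.

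\begin{proof}[Proof of Theorem~\ref{T:pinch}]
By the Cartan--Dieudonn\'e theorem, each $g\in Spin(n)$ is a product $a_1\cdots a_m$ with $m\leq n$ even. Choose these factorizations in a Borel measurable way, and let $T(g)$ be the restriction of $\Gamma_{a_1}\cdots\Gamma_{a_m}$ to $E_{p_0}=\R^k$. Put $\kappa=6\pi^2n^2\epsilon=\frac16$. Applying Lemma~\ref{L:words} to words of length at most $3n$ gives
$$\|T(gh)-T(g)T(h)\|\leq\kappa,\qquad\|T(a_0a)-P_{a_0}^{-1}P_a\|\leq\kappa.$$

Let $\lambda$ be the right regular representation on $L^2(Spin(n),\R^k)$, with normalized Haar measure. Define an isometric embedding $V$ of $\R^k$ into this space by $(Vx)(g)=T(g)x$. Then $\|\lambda(h)V-VT(h)\|\leq\kappa$. So the projection $Q=VV^*$ is within $2\kappa$ of each $\lambda(h)Q\lambda(h)^{-1}$, and hence of their average $\overline Q$.

The spectrum of $\overline Q$ lies within $2\kappa$ of $\{0,1\}$. Its spectral projection $Q'$ for $(\frac12,\infty)$ commutes with $\lambda$ and satisfies $\|Q'-Q\|\leq4\kappa=\frac23$. Thus $Q'$ has rank $k$, and $W=Q'V$ is an isomorphism onto its image with $\|W^{-1}\|\leq3$. The continuous representation $\rho(h)=W^{-1}\lambda(h)W$ satisfies
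$$\|\rho(h)-T(h)\|=\|W^{-1}Q'(\lambda(h)V-VT(h))\|\leq3\kappa.$$
It follows that $\|\rho(a_0a)-P_{a_0}^{-1}P_a\|\leq4\kappa<1$. So the straight-line homotopy between these two functions of $a$ stays in $GL(k,\R)$.

Finally, the element $Z$ of the pair $(u,u')$ is $-\frac12uu'$ in the Clifford algebra, so $e^{-2\theta Z}=uu_\theta$. Equation~\eqref{E:bigon}, which also holds in $Spin(n+1)$, then shows that $a\mapsto\rho(a_0a)$ is the clutching map of $Spin(n+1)\times_\rho\R^k$.
\end{proof}

For $n\geq3$, the group $Spin(n)$ has finitely many representations of each dimension. So only finitely many bundles of each rank over $S^n$ carry a connection as in Theorem~\ref{T:pinch}. We do not claim that the constant in that theorem is sharp, and we have not proved an analogous pinching theorem over the other compact symmetric spaces.

\end{document}
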